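\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\gap}{\lambda_{m,d}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Fast diffusion via the relative pressure]
{Asymptotics of the fast diffusion equation\\ via the relative pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of $u_t=\Delta u^m$ in $\RR^d$, $d\ge3$, $0<m<1$, which lie between two Barenblatt solutions. Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez proved that, for $m\ne(d-4)/(d-2)$, such solutions converge in rescaled variables at the exponential rate given by the best constant of a Hardy-Poincar\'e inequality. We give a short proof of their theorem, in which this inequality is applied to the difference of the pressures. The resulting entropy - entropy production inequality has no smallness condition, so that we need neither a linearization nor a preliminary proof of convergence. One pointwise bound controls all the norms in the theorem.
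\end{abstract}

\maketitle

\section{Introduction}

This paper deals with non-negative solutions $u(\tau,y)$ of the fast diffusion equation
\begin{equation}\label{FDE}
\partial_\tau u=\Delta u^m\,,\qquad u(0,\cdot)=u_0\,,
\end{equation}
in $\RR^d$, with $d\ge3$ and $0<m<1$. Set $m_c:=(d-2)/d$ and let $R(\tau)$ be a positive solution of $R'=R^{1-d(m-m_c)}$. It tends to infinity as $\tau\to\infty$ if $m\ge m_c$, and in finite time if $m<m_c$. In the \emph{rescaled variables}
\begin{equation}\label{Change}
t:=\log\frac{R(\tau)}{R(0)}\,,\qquad x:=\frac y{R(\tau)}\,,\qquad v(t,x):=R(\tau)^d\,u(\tau,y)\,,
\end{equation}
both cases lead to the same problem on $(0,\infty)\times\RR^d$,
\begin{equation}\label{FP}
\partial_tv=\Delta v^m+\nabla\cdot(x\,v)\,,\qquad v(0,\cdot)=v_0\,.
\end{equation}
The \emph{Barenblatt profiles}
\[
V_D:=P_D^{-\frac1{1-m}}\,,\qquad P_D(x):=D+\frac{1-m}{2\,m}\,|x|^2\,,\qquad D>0\,,
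\]
are stationary solutions of~\eqref{FP}.

For $m>m_c$, convergence to these profiles goes back to A.~Friedman and S.~Kamin~\cite{FK}, and rates were obtained by entropy methods in~\cite{DD,Otto,CV}. For $m<m_c$, convergence was studied by P.~Daskalopoulos and N.~Sesum~\cite{DS}. The theorem of A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez~\cite{BBDGV} provides a rate for every $m$ other than
\[
m_*:=\frac{d-4}{d-2}\,.
\]
Our purpose is to give a simpler proof of that theorem.

\subsection*{Assumptions and main results}

We write
\[
\jx:=\sqrt{1+|x|^2}\,,\qquad k:=\frac{2-m}{1-m}>2\,,
\]
so that $V_D=P_D^{1-k}$ and $V_D^{2-m}=P_D^{-k}$. Notice that $m>m_*$ means $2k>d$. The hypotheses on the initial datum are those of~\cite{BBDGV}.

\smallskip\noindent(H1) $V_{D_0}\le v_0\le V_{D_1}$ for some $D_0>D_1>0$.

\smallskip\noindent(H2) $v_0-V_{D_*}\in\LL^1(\RR^d)$ for some $D_*\in[D_1,D_0]$. If $m>m_*$, then $D_*$ is chosen so that $\int_{\RR^d}(v_0-V_{D_*})\dd x=0$.

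\smallskip\noindent For $m>m_*$, (H2) only selects $D_*$. Indeed $V_{D_1}-V_{D_0}=O(\jx^{-2k})$ is then integrable, and $D\mapsto\int(v_0-V_D)\dd x$ is continuous, strictly increasing, and vanishes somewhere in $[D_1,D_0]$.

From now on $V:=V_{D_*}$, $P:=P_{D_*}$ and $\mathrm d\mu:=V^{2-m}\dd x=P^{-k}\dd x$. Integrals are over $\RR^d$ unless otherwise indicated. The measure $\mu$ is finite exactly when $m>m_*$. In that case $\bar h$ denotes the $\mu$-average of a function $h$; for $m<m_*$ we set $\bar h:=0$. The rate is the \emph{Hardy-Poincar\'e constant}
\begin{equation}\label{Gap}
\gap:=m\,\inf\left\{\frac{\int|\nabla h|^2\,V\dd x}{\int|h-\bar h|^2\dd\mu}\;:\;0\ne h\in C_c^\infty(\RR^d\setminus\{0\})\right\}.
\end{equation}
The infimum does not change if all smooth functions $h\ne\bar h$ in $\LL^2(\mu)$ are admitted, see Theorem~\ref{Thm:HP}.

\begin{theorem}[Convergence with rate]\label{Thm:Main}
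Let $d\ge3$, $m\in(0,1)$, $m\ne m_*$. Then $\gap$ is positive and does not depend on $D_*$. If $v$ solves~\eqref{FP} and $v_0$ satisfies {\rm(H1)-(H2)}, then for each integer $j\ge0$,
\begin{equation}\label{Pointwise}
|\nabla^j(v-V)(t,x)|\le C_j\,\jx^{-j-k-\frac d2}\;\ee^{-\gap\,t}\quad\forall\,t\ge1\,,\quad\forall\,x\in\RR^d\,.
\end{equation}
In particular, for all $t\ge1$,
\begin{enumerate}
\item[{\rm(i)}] $\|v(t)-V\|_q\le C_q\,\ee^{-\gap t}$ if $q_*<q\le\infty$, where $q_*:=\frac{2\,d}{d+2k}=\frac{2\,d\,(1-m)}{2\,(2-m)+d\,(1-m)}$;
\item[{\rm(ii)}] $\big\|\,|x|^\vartheta\,(v(t)-V)\big\|_2\le C_\vartheta\,\ee^{-\gap t}$ if $0\le\vartheta<\frac{2-m}{1-m}$;
\item[{\rm(iii)}] $\|v(t)-V\|_{C^j(\RR^d)}\le C_j\,\ee^{-\gap t}$ for every $j$.
\end{enumerate}
The constants depend only on $m$, $d$, $D_0$, $D_1$, an upper bound for $\|v_0-V\|_1$, and their index.
\end{theorem}

This contains the main result of~\cite{BBDGV}, Theorem~1.2 there, in which the rate in (iii) is $2\gap/(d+2j+2)$. We use the numbering of the arXiv version. The remaining results announced in the introduction of~\cite{BBDGV} follow from the same estimates.

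\begin{corollary}[Intermediate asymptotics and relative error]\label{Cor}
Under the assumptions of Theorem~{\rm\ref{Thm:Main}}, let $u$ and $U$ correspond to $v$ and $V$ through~\eqref{Change}. If $q\in(q_*,\infty]$ and $R(\tau)\ge\ee\,R(0)$, then
\[
\|u(\tau)-U(\tau)\|_q\le C_q\,R(0)^{\gap}\,R(\tau)^{-\gap-d\,(1-1/q)}\,.
\]
If $p\in(d/2,\infty]$ and $\theta:=(2-d/p)/k$, then
\[
\|v(t)/V-1\|_p\le C_p\,\ee^{-\theta\,\gap\,t}\quad\forall\,t\ge0\,.
\]
\end{corollary}

\begin{theorem}[Convergence without rate]\label{Thm:NoRate}
Let $d\ge3$ and $m\in(0,1)$, the value $m_*$ being allowed. Under {\rm(H1)-(H2)}, $\int(v(t)-V)\dd x$ is constant in time. As $t\to\infty$, $\|v(t)-V\|_p\to0$ if $\min\{1,\frac d{2k}\}<p\le\infty$, and $\|v(t)/V-1\|_p\to0$ if $\frac d2<p\le\infty$.
\end{theorem}

\subsection*{Further comments}

The proof in~\cite{BBDGV} was shortened by Bonforte, Grillo and V\'azquez~\cite{BGV}. A concise account, together with the value of $\gap$, is given in~\cite{BDGV}, and the method is extended to weighted equations in~\cite{BDMN}. A different approach, by dynamical systems, is due to Denzler, Koch and McCann~\cite{DKM}; it concerns $m>m_c$.

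In the entropy proofs just quoted, the Hardy-Poincar\'e inequality is applied to the linearized unknown $(v-V)\,V^{m-2}$. The Dirichlet form of this function is not the entropy production. The two have to be compared, and the comparison leaves an error term which can be absorbed only when $v/V$ is uniformly close to~$1$, see \cite[Lemma~5.1 and Theorem~5.2]{BBDGV}. One must therefore prove beforehand that $v/V\to1$, which is done by compactness in \cite[Section~3]{BBDGV}.

We apply the inequality to the \emph{relative pressure} $g:=v^{m-1}-V^{m-1}$ instead. The entropy production is exactly $m\int|\nabla g|^2\,v\dd x$, so no derivatives have to be compared. The price is that $g$ does not have zero $\mu$-average. This turns out to be harmless, because conservation of mass allows us to bound the entropy by the weighted $\LL^2$ distance from $g$ to \emph{any} constant. The outcome is Theorem~\ref{Thm:EEP}, which gives exponential decay from $t=0$ on. The comparison of Fisher informations, the waiting time and the compactness argument all disappear. The interpolation inequalities of~\cite{BBDGV} are replaced by the single bound~\eqref{Smoothing}.

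Several ingredients are borrowed. The relative entropy, the conservation of relative mass, the scaling in Lemma~\ref{Lem:Reg}, and the idea of improving a first rate through a bound on $v/V$ are taken from~\cite{BBDGV}, although we prove what we need of them. Interior regularity is used in~\cite{BGV} to pass from $\LL^2$ to $C^j$ with no loss in the rate, and the rate of Corollary~\ref{Cor} for $p=\infty$ appears in~\cite{BDMN}. Theorem~\ref{Thm:EEP} is a nonlinear relative of the perturbation lemma of Holley and Stroock~\cite{HS}. In a similar spirit, exponential convergence for weighted ultrafast diffusions has been deduced from two-sided bounds and a Poincar\'e inequality, see~\cite{Iac,IPS,HT}.

The only results used without proof are the classical theory of the Cauchy problem recalled in Section~\ref{Sec:Contraction}, the linear interior estimates stated in Section~\ref{Sec:Reg}, and the Poincar\'e inequality on a ball. Section~\ref{Sec:Basic} collects the basic estimates, Section~\ref{Sec:EEP} contains the key inequality, and Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Rate}. Section~\ref{Sec:NoRate}, on which nothing else depends, deals with Theorem~\ref{Thm:NoRate}. The positivity of $\gap$ is established in Appendix~A.

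\section{Basic estimates}\label{Sec:Basic}

In this section $m\in(0,1)$ is arbitrary and $v$ solves~\eqref{FP} with an initial datum satisfying (H1)-(H2). The letter $C$ stands for positive constants with the dependence described in Theorem~\ref{Thm:Main}, and $a\asymp b$ means $a/C\le b\le C\,a$. For instance, $P\asymp\jx^2$.

\subsection{Contraction and comparison}\label{Sec:Contraction}

By~\cite{HP}, Problem~\eqref{FDE} with $0\le u_0\in\LL^1_{\rm loc}(\RR^d)$ has a unique strong solution. It is continuous in time with values in $\LL^1_{\rm loc}(\RR^d)$, and it is the limit of the solutions with data $u_0\,\mathbf 1_{B_n}$. It is smooth for $\tau>0$ wherever it is locally bounded and bounded away from zero, see~\cite{LSU,Vaz}. The $\LL^1$-contraction principle for integrable data~\cite{BC,Vaz} passes to the limit by Fatou's lemma. For two solutions of~\eqref{FP} it reads
\[
\int\big(v_1(t)-v_2(t)\big)_+\dd x\le\int\big(v_1(0)-v_2(0)\big)_+\dd x\,.
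\]
Comparing $v$ with the stationary solutions, we get
\begin{equation}\label{Trap}
V_{D_0}\le v(t)\le V_{D_1}\quad\mbox{and}\quad\|v(t)-V\|_1\le\|v_0-V\|_1\quad\forall\,t\ge0\,.
\end{equation}
In particular $v$ is smooth for $t>0$.

\subsection{Passing to the pressure}

Let $g:=v^{m-1}-P$, so that $v^{2-m}=(P+g)^{-k}$. The first part of~\eqref{Trap} says that $D_1-D_*\le g\le D_0-D_*$. The right hand side of~\eqref{FP} equals $\frac m{m-1}\,\nabla\cdot(v\,\nabla g)$ and $\partial_tg=(m-1)\,v^{m-2}\,\partial_tv$. Hence
\begin{equation}\label{Eqg}
(P+g)^{-k}\,\partial_tg=m\,\nabla\cdot(v\,\nabla g)\,.
\end{equation}
The densities of relative mass and of relative entropy are the first two moments of the same weight:
\begin{equation}\label{Moments}
(1-m)\,(V-v)=\int_0^g(P+s)^{-k}\dd s\,,\qquad\Phi:=\int_0^gs\,(P+s)^{-k}\dd s\,.
\end{equation}
Explicitly, $\Phi=\frac{1-m}m\,\big[V^m+m\,V^{m-1}(v-V)-v^m\big]$. Up to a constant factor, the usual \emph{relative entropy} and \emph{relative Fisher information} are
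\[
\F[v]:=\int\Phi\dd x\qquad\mbox{and}\qquad\I[v]:=m\int|\nabla g|^2\,v\dd x\,.
\]
Since $g$ is bounded and $P+s\asymp P$ for $s$ between $0$ and $g$, \eqref{Moments} gives
\begin{equation}\label{Equiv}
|v-V|\asymp|g|\,P^{-k}\le C\,\jx^{-2k}\,,\qquad\Phi\asymp g^2\,P^{-k}\asymp\jx^{2k}\,|v-V|^2\le C\,|v-V|\,.
\end{equation}
By~\eqref{Trap}, $\F(t):=\F[v(t)]$ is thus bounded, and $g(t)\in\LL^2(\mu)$.

\subsection{Relative mass and entropy production}

Fix a smooth, radially non-increasing function $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and let $\chi_\rho(x):=\chi(x/\rho)$.

\begin{proposition}\label{Prop:Balance}
For any $t\ge0$,
\[
\int(v(t)-V)\dd x=\int(v_0-V)\dd x\qquad\mbox{and}\qquad\F(t)+\int_0^t\I[v(s)]\dd s=\F(0)\,.
\]
\end{proposition}

\begin{proof}
By~\eqref{FP}, and by~\eqref{Eqg}, which gives $\partial_t\Phi=m\,g\,\nabla\cdot(v\,\nabla g)$, we have
\begin{align*}
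\frac{\mathrm d}{\mathrm dt}\int(v-V)\,\chi_\rho\dd x&=\int\big[(v^m-V^m)\,\Delta\chi_\rho-(v-V)\,x\cdot\nabla\chi_\rho\big]\dd x\,,\\
\frac{\mathrm d}{\mathrm dt}\int\Phi\,\chi_\rho^2\dd x+m\int|\nabla(\chi_\rho\,g)|^2\,v\dd x&=m\int g^2\,|\nabla\chi_\rho|^2\,v\dd x\,.
\end{align*}
For $\rho\ge1$, we have $|\nabla\chi_\rho|^2+|\Delta\chi_\rho|\le C\jx^{-2}$. Moreover $|v^m-V^m|$ and $g^2\,v$ are at most $C\jx^2\,|v-V|$, by~\eqref{Trap} and~\eqref{Equiv}. Both right hand sides are therefore bounded by $C\int_{|x|\ge\rho}|v-V|\dd x$. By~\eqref{Trap} and dominated convergence, their integrals over $(0,t)$ vanish as $\rho\to\infty$. This proves the first identity. It also shows that $\nabla(\chi_\rho\,g)-\chi_\rho\nabla g\to0$ in $\LL^2((0,t)\times\RR^d,v\dd x\dd s)$, and the second identity follows by monotone convergence.
\end{proof}

\subsection{Regularity estimates}\label{Sec:Reg}

We recall two interior estimates for \emph{linear} equations, see \cite[Chapters III and IV]{LSU}. Let $Q_r:=(-r^2,0]\times B_r$ and $0<r<r'\le1$. Let $z$ be smooth in $Q_{r'}$, and let $A\ge1/K$ be a scalar coefficient. H\"older spaces are the parabolic ones, and the constants depend only on $d$, $K$, $r$, $r'$ and the exponents.

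\smallskip\noindent(a) \emph{De Giorgi-Nash-Moser.} If $\partial_sz=\nabla\cdot(A\,\nabla z+b\,z)$ with $|A|,|b|\le K$, then $\|z\|_{C^\alpha(Q_r)}\le C\,\|z\|_{\LL^2(Q_{r'})}$ for some $\alpha=\alpha(d,K)\in(0,1)$.

\smallskip\noindent(b) \emph{Schauder.} If $\partial_sz=A\,\Delta z+b\cdot\nabla z+c\,z$ with $A$, $b$, $c$ bounded by $K$ in $C^{j+\alpha}(Q_{r'})$, then $\|z\|_{C^{j+2+\alpha}(Q_r)}\le C\,\|z\|_{\LL^\infty(Q_{r'})}$.

\begin{lemma}[Pointwise bounds from the entropy]\label{Lem:Reg}
For $t\ge1$, $x\in\RR^d$ and $j\ge0$,
\begin{align}
|\nabla^j(v-V)(t,x)|&\le C_j\,\jx^{-j-\frac d2}\,\|v-V\|_{\LL^2((t-1,t)\times B(x,\jx/2))}\label{Local}\\
&\le C_j\,\jx^{-j-k-\frac d2}\,\F(t-1)^{1/2}\,.\label{Smoothing}
\end{align}
\end{lemma}

\begin{proof}
Let $r:=\jx/2$, so that $r\le\langle x+r\,y\rangle\le3\,r$ for $|y|\le1$. On $Q_1$, define
\[
z_1(s,y):=r^{\frac2{1-m}}\,v(t+s,x+r\,y)\,,\qquad z_2(s,y):=r^{\frac2{1-m}}\,V(x+r\,y)\,.
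\]
All bounds below are uniform in $(t,x)$. By~\eqref{Trap}, $z_i\asymp1$. Both functions solve
\[
\partial_sz=\Delta z^m+\nabla\cdot(\beta\,z)\,,\qquad\beta:=y+x/r\,,\quad|\beta|\le3\,.
\]
Estimate (a) with $A=m\,z^{m-1}$ bounds them in $C^\alpha(Q_{7/8})$. The function $Z=z^m$ solves $\partial_sZ=m\,z^{m-1}\Delta Z+\beta\cdot\nabla Z+m\,d\,Z$, so repeated use of (b) bounds all derivatives of $z_1$ and $z_2$ in $Q_{3/4}$.

The difference $h:=z_1-z_2$ solves the linear equation
\[
\partial_sh=\Delta(A\,h)+\nabla\cdot(\beta\,h)\,,\qquad A:=m\int_0^1(z_2+\sigma\,h)^{m-1}\dd\sigma\asymp1\,,
\]
whose coefficients have bounded derivatives of all orders in $Q_{3/4}$. Applying (a) and then (b), we get $|\nabla^jh(0,0)|\le C_j\,\|h\|_{\LL^2(Q_1)}$. This is~\eqref{Local}. Finally, \eqref{Equiv} gives $|v-V|^2\le C\jx^{-2k}\,\Phi$ on $B(x,r)$, and $\F$ is non-increasing, whence~\eqref{Smoothing}.
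\end{proof}

\section{Entropy - entropy production inequality}\label{Sec:EEP}

The next statement does not involve the evolution, and $v/V$ need not be close to~$1$.

\begin{theorem}\label{Thm:EEP}
Let $m\ne m_*$. If $v=v(x)$ is smooth and satisfies {\rm(H1)-(H2)}, then
\[
\I[v]\ge2\,\gap\,\ee^{-(3-m)\,\delta}\,\F[v]\qquad\mbox{with}\quad\delta:=\|\log(v/V)\|_\infty\,.
\]
\end{theorem}

\begin{proof}
Let $c:=\bar g$. Either $c=0$, or $m>m_*$ and $\int(V-v)\dd x=0$. In both cases, \eqref{Moments} shows that
\[
\F[v]=\int\left(\int_0^g(s-c)\,(P+s)^{-k}\dd s\right)\dd x\,.
\]
Fix $x$. For $s$ between $0$ and $g$, the weight $(P+s)^{-k}$ lies between $V^{2-m}$ and $v^{2-m}$, so it is at most $M:=\ee^{(2-m)\delta}\,V^{2-m}$. The inner integral is then at most $M\int_0^g(s-c)_+\dd s$ if $g\ge0$, and at most $M\int_g^0(c-s)_+\dd s$ if $g<0$. Neither quantity exceeds $\frac12\,M\,(g-c)^2$. Using the Hardy-Poincar\'e inequality~\eqref{HP} and $V\le\ee^\delta\,v$, we conclude that
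\[
2\,\gap\,\F[v]\le\ee^{(2-m)\delta}\,\gap\int|g-\bar g|^2\dd\mu\le\ee^{(2-m)\delta}\,m\int|\nabla g|^2\,V\dd x\le\ee^{(3-m)\delta}\,\I[v]\,.\qedhere
\]
\end{proof}

\section{Convergence with rates}\label{Sec:Rate}

\subsection{Proof of Theorem~\ref{Thm:Main}}

The assertions on $\gap$ are part of Theorem~\ref{Thm:HP}. Let $\delta(t):=\|\log(v(t)/V)\|_\infty$. By~\eqref{Trap} and Proposition~\ref{Prop:Balance}, $v(t)$ satisfies (H1)-(H2) for all $t$, and $\F$ is absolutely continuous. Theorem~\ref{Thm:EEP} gives $\F'\le-2\,\gap\,\ee^{-3\delta}\,\F$ almost everywhere, hence
\begin{equation}\label{Gronwall}
\F(t)\le\F(0)\,\exp\left(-\,2\,\gap\int_0^t\ee^{-3\,\delta(s)}\dd s\right).
\end{equation}
By~\eqref{Trap}, $\delta\le\frac1{1-m}\log(D_0/D_1)$. Thus $\F(t)\le C\,\ee^{-t/C}$.

Next, take the geometric mean of the bounds on $|v-V|$ in~\eqref{Equiv} and~\eqref{Smoothing}, with weights $1-\theta$ and $\theta\in[0,1]$, and divide by $V\asymp\jx^{2-2k}$:
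\begin{equation}\label{Relative}
|v(t,x)/V(x)-1|\le C\,\jx^{-2+\theta\,(k-\frac d2)}\,\F(t-1)^{\theta/2}\quad\forall\,t\ge1\,.
\end{equation}
With $\theta=2/k$ this gives $\delta(t)\le C\,\F(t-1)^{1/k}$, so that $\int_0^\infty\delta(s)\dd s\le C$. Inserting $\ee^{-3\delta}\ge1-3\,\delta$ into~\eqref{Gronwall}, we find
\begin{equation}\label{Sharp}
\F(t)\le C\,\ee^{-2\,\gap\,t}\quad\forall\,t\ge0\,.
\end{equation}

Now~\eqref{Pointwise} follows from~\eqref{Smoothing}, and it contains (iii). It also gives (i) and (ii), because $\jx^{-k-d/2}$ belongs to $\LL^q(\RR^d)$ for $q>q_*$, and $\jx^{\vartheta-k-d/2}$ belongs to $\LL^2(\RR^d)$ for $\vartheta<k$.\qed

\subsection{Proof of Corollary~\ref{Cor}}

The first estimate is Theorem~\ref{Thm:Main}~(i), written in the variables $(\tau,y)$. For $\theta=(2-d/p)/k\in(0,1)$, the weight in~\eqref{Relative} is $\jx^{-d/p-\theta d/2}$, which belongs to $\LL^p(\RR^d)$. The second estimate then follows from~\eqref{Sharp} for $t\ge1$. For $t\le1$ it suffices to use $|v/V-1|\le C\jx^{-2}$, a consequence of~\eqref{Equiv}.\qed

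\section{Convergence without rate}\label{Sec:NoRate}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:NoRate}}]
Relative mass is conserved by Proposition~\ref{Prop:Balance}. Uniformly in time, $|v-V|\le C\jx^{-2k}$, $|v/V-1|\le C\jx^{-2}$ and $\|v-V\|_1\le C$. By dominated convergence and interpolation between $\LL^1$ and $\LL^\infty$, it is enough to show that $v(t)\to V$ locally uniformly. For $m\ne m_*$ this is contained in~\eqref{Pointwise}.

Let $m=m_*$, so that $\mu(\RR^d)=\infty$. Take $r<\rho$ and let $g_\rho$ be the $\mu$-average of $g$ on $B_\rho$. Since $\int g^2\dd\mu\le C$, we have $g_\rho^2\le C/\mu(B_\rho)$. The Poincar\'e inequality on $B_\rho$ then gives
\[
\int_{B_r}g^2\dd\mu\le2\int_{B_\rho}|g-g_\rho|^2\dd\mu+2\,\mu(B_r)\,g_\rho^2\le C_\rho\,\I[v]+C\,\frac{\mu(B_r)}{\mu(B_\rho)}\,.
\]
By Proposition~\ref{Prop:Balance}, $\I[v(\cdot)]$ is integrable on $(0,\infty)$. We integrate over $(t-1,t)$, let $t\to\infty$, and then let $\rho\to\infty$. In view of~\eqref{Equiv}, $\|v-V\|_{\LL^2((t-1,t)\times B_r)}\to0$ for every $r$, and~\eqref{Local} completes the proof.
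\end{proof}

\section*{Appendix A: The Hardy-Poincar\'e inequality}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\thesection}{A}

The following result is due to~\cite{CRAS,BBDGV}. The value of $\gap$ is known, see~\cite{DM,BDGV}, but we only need its positivity. For $m<m_*$ the argument is the classical proof of Hardy's inequality. For $m>m_*$ the same identity is combined with a local Poincar\'e inequality, as in the Lyapunov function method of~\cite{BBCG}.

\begin{theorem}\label{Thm:HP}
Let $d\ge3$, $m\in(0,1)$, $m\ne m_*$. The constant~\eqref{Gap} is positive and independent of $D_*$, and
\begin{equation}\label{HP}
\gap\int|h-\bar h|^2\dd\mu\le m\int|\nabla h|^2\,V\dd x\quad\forall\,h\in C^\infty(\RR^d)\cap\LL^2(\mu)\,.
\end{equation}
\end{theorem}

\begin{proof}
The dilation $x\mapsto\sqrt{D_*}\,x$ reduces~\eqref{Gap} to the case $D_*=1$, which we now assume. Write $\|\cdot\|$ for the norm of $\LL^2(\mu)$ and $N(h)^2:=\int|\nabla h|^2\,V\dd x$. We have
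\[
\nabla\cdot(x\,P^{-k})=(d-2k+2k/P)\,P^{-k}\qquad\mbox{and}\qquad|x|^2\,P^{-k}\le C\,V\,.
\]
For $h\in C_c^\infty(\RR^d)$ and $f=h$, an integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}\label{IPP}
\left|\int(d-2k+2k/P)\,f^2\dd\mu\right|=2\left|\int f\;x\cdot\nabla h\dd\mu\right|\le C\,\|f\|\,N(h)\,.
\end{equation}
If $d>2k$, this implies $\|h\|\le C\,N(h)$, so $\gap>0$.

If $d<2k$, then~\eqref{IPP} also holds for $f=h-c$ with any constant $c$, since the boundary term on $\partial B_r$ is $O(r^{d-2k})$. Choose a ball $B$ outside which $2k/P\le(2k-d)/2$, and let $c$ be the Lebesgue average of $h$ on $B$. By~\eqref{IPP} and the Poincar\'e inequality on~$B$,
\[
\tfrac12\,(2k-d)\,\|f\|^2\le C\int_Bf^2\dd x+C\,\|f\|\,N(h)\le C\,N(h)^2+C\,\|f\|\,N(h)\,.
\]
Hence $\|h-\bar h\|\le\|f\|\le C\,N(h)$, and again $\gap>0$.

Finally, let $h\in C^\infty(\RR^d)\cap\LL^2(\mu)$, $\rho\ge2$ and $\eta_\rho:=\chi_\rho-\chi_{1/\rho}$. Then $0\le\eta_\rho\le1$, and $\eta_\rho\,h$ is admissible in~\eqref{Gap}. As $\rho\to\infty$, $\eta_\rho\,h\to h$ in $\LL^2(\mu)$, and the averages converge if $m>m_*$. Since $d\ge3$,
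\[
\int h^2\,|\nabla\eta_\rho|^2\,V\dd x\le C\int_{|x|\ge\rho}h^2\dd\mu+C\,\rho^{2-d}\,\sup_{B_1}h^2\longrightarrow0\,.
\]
Thus $\limsup_{\rho\to\infty}N(\eta_\rho\,h)\le N(h)$, and~\eqref{HP} follows.
\end{proof}

\end{document}
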